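\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\begin{document}

\title{On the Number of Queries and Rounds in Generalized Mastermind}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the Generalized Mastermind problem of Prabhu and
Woodruff. An unknown set $H$ of $n$ words in the binary hypercube
$\F^d$ has to be found by queries, each of which is answered by a
nearest word of $H$. Their central question is how the number of
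queries depends on the number of adaptive rounds.

Let $Q_r(n,d)$ be the number of queries needed with $r$ rounds. For $n$
a suitable polynomial in $d$, the bounds of \cite{PW} place $\ln Q_2$
between $d^{1/3}$ and $d^{1/2}$, up to logarithmic factors, and give
$\ln Q_r=\Omega(d^{1/3^{r-1}})$. We prove that
\[
\ln Q_r(n,d)=\Theta\bigl(d^{1/(2r-1)}(\ln d)^{2r/(2r-1)}\bigr)
\]
for $d\le n\le d^{O(1)}$, uniformly in $r\ge2$. Thus a polynomial number
of queries calls for $\Theta(\log d)$ rounds, where the earlier lower
bound was $\Omega(\log\log d)$. For every fixed $r\ge2$ we determine
$\ln Q_r(n,d)$ up to a constant factor in the whole range
$4\le n\le 2^{d-1}$.
\end{abstract}

\section{Introduction}

Write $\F=\{0,1\}$ for the field of two elements. The elements of
$\F^d$ are called \emph{words}, and a nonempty set of words is a
\emph{code}. For a word $x$, let $\supp(x)$ be the set of coordinates
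where $x$ equals 1, and let $|x|=|\supp(x)|$. The Hamming distance
between $x$ and $y$ is then $|x+y|$, and we put
$\dist(x,Y)=\min_{y\in Y}|x+y|$. The word with support $\{j\}$ is
$\be_j$. The \emph{median} of three words is their coordinatewise
majority, and $\Med(Y)$ is the set of medians of triples from $Y$.
Repetitions are allowed, so that
\[
Y\subseteq\Med(Y)\qquad\text{and}\qquad|\Med(Y)|\le|Y|^3 .
\]
We call the elements of
\[
R(x,Y)=\{z\in\F^d : |z+x|<|z+y|\text{ for all }y\in Y\}
\]
the \emph{private words} of $x$ with respect to $Y$. The notation
$f\asymp g$ means that $f/g$ lies between two positive constants.
Constants are absolute unless we say otherwise.

Let $H\subseteq\F^d$ be an unknown set of $n$ words. A \emph{query} is
a word $z\in\F^d$, and its \emph{answer} is a word of $H$ nearest to
$z$. Ties are broken by a fixed rule which depends only on $z$ and on
the set of nearest words. Our lower bounds hold for every such rule,
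and our upper bounds hold even if an adversary breaks the ties.

\begin{definition}
An \emph{$r$-round strategy} asks its queries in at most $r$ batches,
each of which may depend on the answers to the earlier batches, and then
outputs a set. We denote by $Q_r(n,d)$ the least $Q$ for which some
randomized $r$-round strategy asks at most $Q$ queries and outputs $H$
with probability at least $2/3$, for every $H\subseteq\F^d$ with
$|H|=n$.
\end{definition}

Prabhu and Woodruff \cite{PW} introduced this problem as a version of
Mastermind \cite{Chv,Knuth} with several secrets. It describes the task
of recovering a data set from access to its nearest-neighbour data
structure; continuous versions are studied in \cite{BS,PW}. The
difficulty is that some words of $H$ may shield the others from almost
all queries.

The stated aim of \cite{PW} is to understand the tradeoff between
queries and rounds. It is shown there that
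\begin{equation}\label{pwup}
\ln Q_2(n,d)=O\bigl(\sqrt{d\,\ln d\,\ln n}\bigr)
\end{equation}
when $\ln n=o(d/\ln d)$. In the other direction, for $r=O(\log\log d)$
and hidden sets of size $O(d^3)$, every $r$-round strategy needs
\begin{equation}\label{pwlow}
\exp\bigl(\Omega(d^{1/3^{r-1}})\bigr)
\end{equation}
queries. The recent paper \cite{Quasi} gives an $r$-round strategy which
repeatedly refines a net of $H$, and deduces that $(nd)^{O(\log d)}$
queries suffice when the rounds are not restricted. The bound
\eqref{pwlow} is sharp for $r=1$. To our knowledge, matching bounds have
not been found for any fixed $r\ge2$.

We show that the correct exponent of $d$ is $1/(2r-1)$, and we find the
logarithmic factors too. (The proofs are in Sections \ref{Smain} and
\ref{Sconstr}.)

\begin{theorem}\label{T1}
Uniformly for $r\ge2$ and $4\le d\le n\le2^{d-1}$,
\[
\ln Q_r(n,d)\asymp \ln n\cdot
\Bigl(\frac{d}{\ln n}\,\ln^2\frac{ed}{\ln n}\Bigr)^{1/(2r-1)} .
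\]
The upper bound is attained by a deterministic strategy.
\end{theorem}

When $n$ is bounded by a fixed power of $d$, the right-hand side has
order $d^{1/(2r-1)}(\ln d)^{2r/(2r-1)}$. Thus Theorem \ref{T1} lowers the
exponent $1/2$ in \eqref{pwup} to $1/3$. For $r=3,4,5,\dots$ it raises
the exponents $1/9,1/27,1/81,\dots$ in \eqref{pwlow} to
$1/5,1/7,1/9,\dots$.

By \eqref{pwlow}, a polynomial number of queries requires
$\Omega(\log\log d)$ rounds. Since Theorem \ref{T1} is uniform in $r$,
it gives the true order, which is $\log d$ for polynomial $n$.

\begin{theorem}\label{T2}
Let $\gamma$ be a sufficiently large constant, and let
$4\le d\le n\le2^{d-1}$. Then, with constants depending only on $\gamma$,
\[
\min\{r: Q_r(n,d)\le n^\gamma\}\asymp\ln\frac{ed}{\ln n}.
\]
\end{theorem}

For small $n$ the dimension ceases to matter: one round of
$O(4^n\log n)$ uniformly random queries is always enough
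\cite[Theorem 1.2]{Quasi}. The next theorem shows that no fixed number
of rounds avoids this exponential dependence until $n$ reaches
$d^{1/(2r-1)}$, and it describes the transition to Theorem \ref{T1}.

\begin{theorem}\label{T3}
Let $r\ge2$ be fixed, let $4\le n\le d$, and put $\delta=d^{1/(2r-1)}$.
Then, with constants depending only on $r$,
\[
\ln Q_r(n,d)\asymp
\min\Bigl\{n,\ \delta\,\bigl(\ln(e+n/\delta)\bigr)^{2r/(2r-1)}\Bigr\}.
\]
\end{theorem}

Our upper bound uses the idea by which Janson and Laihonen \cite{JL}
obtained small identifying codes. They show that a word $x$ has many
private words with respect to any $\ell$ other words. To do so, they
consider random words that agree with $x$ on a strict majority of each
of the $2^\ell$ classes of coordinates determined by the other words. A
small code then meets all the sets of private words at once, by a
covering argument taken from \cite{ELR}. Such a code is useful here,
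because a query in $R(x,Y)$ with $x\in H$ cannot be answered by a word
of $Y$.

In \cite{JL} the number $\ell$ is fixed, whereas we need estimates for
large $Y$. The main new point is that $x$ has far more private words if
it is distant from all \emph{medians} of $Y$, and not merely from $Y$.
Our strategy follows the outline of \cite{PW,Quasi}: find a coarse net,
refine it, and finish by a local search. However, it centres the queries
at the medians of the words found so far. This squares the factor by
which one round reduces the radius of the net. The lower bound develops
the nested shielding sets of \cite{PW}. There each further round cubes
the dimension; here it multiplies the dimension by the same factor that
the strategy gains, up to a constant.

\begin{remark}
We make no attempt to find the best constants. When $n<d$ we also do not
determine how they depend on $r$, although Theorems \ref{Tup} and
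\ref{Tlow} below give bounds for all $r\ge2$.
\end{remark}

\section{Proofs of the main results}\label{Smain}

Theorems \ref{T1}--\ref{T3} come from two bounds with a free parameter.
Given $r\ge2$ and a real number $\lambda$ with $1\le\lambda\le d$, put
\begin{equation}\label{par}
D=\frac d\lambda,\qquad L=\ln(eD),\qquad \Lambda=\min\{\lambda,L\},
\qquad\kappa=(D\Lambda^2)^{1/(2r-1)} .
\end{equation}
All four numbers are at least 1.

\begin{theorem}\label{Tup}
Let $r\ge2$, $n\ge1$ and $1\le\lambda\le d$. There is a deterministic
$r$-round strategy which finds every $H\subseteq\F^d$ with
$1\le|H|\le n$ and asks at most
\[
\exp\bigl(O(\ln(nd)+ne^{-\lambda}+\lambda\kappa)\bigr)
\]
queries.
\end{theorem}

\begin{theorem}\label{Tlow}
Let $r\ge2$, $4\le n\le2^{d-1}$ and $1\le\lambda\le d$. If $k$ is a real
number with $1\le k\le\kappa$ and $rke^\lambda\le n$, then
$\ln Q_r(n,d)=\Omega(\lambda k)$.
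\end{theorem}

Theorem \ref{Tup} is proved later in this section, and Theorem
\ref{Tlow} in Section \ref{Sconstr}.

We also need a counting bound. Let $4\le n\le 2^{d-1}$, fix $n$ disjoint
pairs of words, and let $H$ contain a random word from each pair. A
deterministic strategy with at most $Q$ queries has at most $(2n)^Q$
possible sequences of answers. Hence $Q=Q_r(n,d)$ satisfies
$(2n)^Q\ge\frac23\,2^n$. This gives $Q\ge2$ and
$Q\ge(n-1)/\log_2(2n)$, and so, for every $r$,
\begin{equation}\label{triv}
\ln Q_r(n,d)=\Omega(\ln n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
For the upper bound, take $\lambda=\ln n$ in Theorem \ref{Tup}, and use
$\ln(nd)\le2\lambda$ and $\Lambda\le L$.

If $n$ is bounded, or if $r>\ln d$, then the claimed lower bound has
order $\ln n$ and follows from \eqref{triv}. So let $n$ be large and
$r\le\ln d$, and take $\lambda=\frac14\ln n\ge1$. Then
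$L\le\ln(ed)\le8\lambda$, so $\Lambda\asymp L$, and $\lambda\kappa$ has
the order stated in the theorem. Moreover,
\[
r\kappa e^\lambda\le \ln n\cdot\bigl(n\ln^2(en)\bigr)^{1/3}n^{1/4}\le n .
\]
Thus Theorem \ref{Tlow} applies with $k=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Use the notation \eqref{par} with $\lambda=\ln n$. Since $DL^2\le e^{3L}$,
Theorem \ref{T1} shows that $Q_r(n,d)=n^{O(1)}$ for $r=\ceil L+1$.
Conversely, if $Q_r(n,d)\le n^\gamma$, then Theorem \ref{T1} with $r+1$
rounds gives $D^{1/(2r+1)}=O(\gamma)$, and hence $L=O(r\ln\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\lambda=\ln(e+n/\delta)$ in Theorem \ref{Tup}. Then
$ne^{-\lambda}\le\delta$, $\ln(nd)\le4r\delta$ and
$\kappa\le(d\lambda)^{1/(2r-1)}$, which gives the second upper bound.
The first, $\ln Q_r(n,d)=O(n)$, is the result of \cite{Quasi} quoted
above. (It also follows from Harris' inequality, used as in
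\eqref{harris} below: a uniformly random word lies in
$R(x,H\setminus\{x\})$ with probability at least $4^{1-n}$.)

For the lower bound, put $K=e^4r^2$. Suppose first that $n\ge K\delta$,
and take $\lambda=\frac14\ln(n/\delta)$. Then
$1\le\lambda\le\frac14\ln d$, so $\Lambda=\lambda$ and
$\kappa=\delta\lambda^{1/(2r-1)}$. Since
$r\kappa e^\lambda\le r\delta e^{2\lambda}=r\sqrt{n\delta}\le n$, we may
apply Theorem \ref{Tlow} with $k=\kappa$. If $K\le n<K\delta$, we apply
it with $\lambda=1$, $\kappa=\delta$ and $k=n/K$. If $n<K$, we use
\eqref{triv}.
\end{proof}

We turn to the estimates for private words. Let $\mu_p$ be the
distribution of a random word whose coordinates are independent and
equal to 1 with probability $p$. In the next two theorems it is
important that $p$ depends on neither $x$ nor $Y$.

\begin{theorem}\label{Tplain}
Let $\lambda\ge1$ and $s,t>0$. There is $p\in(0,1/2)$ such that
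\[
\mu_p(R(x,Y))\ge\exp\Bigl(-4ne^{-\lambda}-8\lambda\,\frac ts\Bigr)
\]
whenever $|x|\le t$, $1\le|Y|\le n$ and $\dist(x,Y)\ge s$.
\end{theorem}

\begin{theorem}\label{Tmed}
Let $\lambda\ge1$ and $t\ge s>0$. There is $p\in(0,1/2)$ such that
\[
\mu_p(R(x,Y))\ge\exp\Bigl(-4ne^{-\lambda}-11\lambda\sqrt{\frac ts}
-99\lambda^2\frac{t}{s^2}\Bigr)
\]
whenever $|x|\le t$, $1\le|Y|\le n$ and $\dist(x,\Med(Y))\ge s$.
\end{theorem}

Theorem \ref{Tplain} alone would lead to the exponent $1/r$. The square
root in Theorem \ref{Tmed} is what produces $1/(2r-1)$. We first derive
the strategy from these estimates.

\begin{proof}[Proof of Theorem \ref{Tup}]
Fix a constant $D_0$ so large that $D\ge D_0$ implies
\begin{equation}\label{D0}
L\ge e\qquad\text{and}\qquad (L-1)/\ln L\ge4\ln L+4 .
\end{equation}
If $D<D_0$, we query all $2^d=e^{O(\lambda)}$ words. Assume from now on
that $D\ge D_0$.

There are at most $2^{d(n+1)}$ pairs $(x,Y)$ with $1\le|Y|\le n$. Let
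$0<\varepsilon\le1$, and draw $\ceil{d(n+1)/\varepsilon}$ words
independently from $\mu_p$. They all miss a given set of measure at
least $\varepsilon$ with probability at most $e^{-d(n+1)}$. Hence there
is a code $C$ with $|C|\le3nd/\varepsilon$ such that, for all these pairs,
\begin{equation}\label{hit}
\mu_p(R(x,Y))\ge\varepsilon\quad\Longrightarrow\quad
C\cap R(x,Y)\ne\emptyset .
\end{equation}

Let $S_i\subseteq H$ be the set of all answers received in the first $i$
rounds. Put $M_0=\{0\}$ and $M_i=\Med(S_i)$ for $i\ge1$. For a decreasing
sequence $\tau_0=D,\tau_1,\dots$, chosen below, we maintain the property
\begin{equation}\label{inv}
\dist(x,M_i)\le\lambda\tau_i\qquad\text{for every }x\in H .
\end{equation}
It is trivial for $i=0$.

\smallskip
1) \emph{A refining round.} Suppose that \eqref{inv} holds for $i-1$.
Put $t=\lambda\tau_{i-1}$, $s=\lambda\tau_i$ and
\[
f_i=\min\Bigl\{\frac{\tau_{i-1}}{\tau_i},\
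\sqrt{\frac{\tau_{i-1}}{\tau_i}}+\frac{\tau_{i-1}}{\tau_i^2}\Bigr\}.
\]
By \eqref{hit} and the better of Theorems \ref{Tplain} and \ref{Tmed},
there is a code $C$ with
$|C|\le3nd\exp(4ne^{-\lambda}+99\lambda f_i)$ which meets $R(x,Y)$
whenever $|x|\le t$, $1\le|Y|\le n$ and $\dist(x,\Med(Y))\ge s$. In round
$i$ we query all words of $M_{i-1}+C$. There are at most $n^3|C|$ of
them.

Suppose that afterwards $\dist(x,M_i)\ge s$ for some $x\in H$. Choose
$c\in M_{i-1}$ with $|x+c|\le t$. Medians commute with translations, so
$C$ contains a word $z\in R(x+c,S_i+c)$. The query $z+c$ is then strictly
closer to $x$ than to every word of $S_i$. This is impossible, since its
answer belongs to $S_i$. Hence \eqref{inv} holds for $i$.

\smallskip
2) \emph{The choice of radii.} We claim that at most $r-1$ refining
rounds, each with $f_i=O(\kappa)$, bring every $x\in H$ within distance
$\lambda\tau$ of the current set $M_i$, for some $\tau$ with
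\begin{equation}\label{tau}
1/\Lambda\le\tau\le\min\{D,\kappa/\Lambda\}.
\end{equation}

(i) Let $\kappa\ge L$. Take $\tau_i=D\kappa^{-2i}$ for $0\le i\le r-2$,
and $\tau=\tau_{r-1}=\kappa/\Lambda$. By \eqref{par},
$\tau_{r-2}=\kappa^3/\Lambda^2\ge\kappa$. Thus the sequence decreases,
$f_i\le\kappa+\kappa^2/\tau_i\le2\kappa$ for $1\le i\le r-2$, and
$f_{r-1}\le\kappa/\sqrt\Lambda+\kappa\le2\kappa$.

(ii) Let $\kappa<L$. Then $(2r-1)\ln L>\ln D=L-1$, so \eqref{D0} gives
$e^{2r-5}\ge L^4>\kappa^4$. Put $K=e\kappa$. Let
$\tau_i=\tau_{i-1}/K^2$ if $\tau_{i-1}\ge K^3$, and
$\tau_i=\tau_{i-1}/K$ otherwise. In both cases $f_i\le2K$. We stop as
soon as $\tau_i\le1/\Lambda$, and take $\tau=1/\Lambda$. Suppose that
$\tau_{r-1}>1/\Lambda$, and that $j$ of the first $r-1$ steps are of the
second kind. These steps start below $K^3$, so $K^j<K^3\Lambda$. But then
\[
\tau_{r-1}=DK^{j-2r+2}<D\Lambda K^{5-2r}
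=\frac{\kappa^4e^{5-2r}}{\Lambda}<\frac1\Lambda ,
\]
a contradiction. This proves the claim.

\smallskip
3) \emph{The last round.} Let $M$ be the current set of medians, and put
$t=\lambda\tau$, so that $t\le d$. If $\Lambda=L$, we query every word
within distance $t$ of $M$, and thereby every word of $H$. A ball of
radius $t$ has at most $(ed/t)^t$ words, and by \eqref{tau},
\[
t\ln(ed/t)=\lambda\tau\ln(eD/\tau)\le\frac{\lambda\kappa}{L}(L+\ln L)
\le2\lambda\kappa .
\]
If instead $\Lambda=\lambda$, then $t\le\kappa$. We use Theorem
\ref{Tplain} with $s=1$, take the code $C$ from \eqref{hit}, and query
$M+C$. Here $|C|\le3nd\exp(4ne^{-\lambda}+8\lambda\kappa)$. The argument
in 1) shows that no word of $H$ has distance at least 1 from the set of
all answers. In both cases that set is therefore $H$.

Every refining round divides $\tau_i$ by at least $e$, so $O(L)=O(d)$
rounds are used. Summing over the rounds gives the stated bound.
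\end{proof}

The proofs of Theorems \ref{Tplain} and \ref{Tmed} start in the same
way. Given $x$ and $Y$, put $A_y=\supp(x+y)$ for $y\in Y$. Let
$z=x+\xi$, where the coordinates $\xi_i$ are independent and
$\P(\xi_i=1)=p_i$. The $p_i$ may depend on $x$ and $Y$. Let $\nu$ be the
distribution of $z$. As in \cite{JL}, we use the identity
\[
|z+y|-|z+x|=X_y,\qquad\text{where }X_y=\sum_{i\in A_y}(1-2\xi_i)
\]
is computed in the integers. We shall choose the $p_i$ so that
\begin{equation}\label{fail}
\P(X_y\le0)\le e^{-\lambda}\qquad\text{for every }y\in Y.
\end{equation}
The events $X_y>0$ are decreasing in $\xi$. Harris' inequality
\cite{Harris} says that, under a product measure, decreasing events
occur together with probability at least the product of their
probabilities. Since $\lambda\ge1$, we get
\begin{equation}\label{harris}
\nu(R(x,Y))\ge(1-e^{-\lambda})^n\ge\exp(-2ne^{-\lambda}).
\end{equation}
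To pass from $\nu$ to $\mu_p$, let $\pi_i=\P(z_i=1)$. Thus $\pi_i=1-p_i$
for $i\in\supp(x)$, and $\pi_i=p_i$ otherwise. Put
\begin{equation}\label{chi}
\chi=\sum_{z\in\F^d}\frac{\nu(z)^2}{\mu_p(z)}
=\prod_{i=1}^d\Bigl(1+\frac{(\pi_i-p)^2}{p(1-p)}\Bigr).
\end{equation}
By the Cauchy--Schwarz inequality, $\nu(R)^2\le\chi\,\mu_p(R)$ for every
set $R$. Hence
\[
\mu_p(R(x,Y))\ge\exp(-4ne^{-\lambda}-\ln\chi).
\]
In each proof it remains to verify \eqref{fail} and to bound $\ln\chi$.

\begin{proof}[Proof of Theorem \ref{Tplain}]
Define $p<1/2$ by $4p(1-p)=e^{-2\lambda/s}$, and let $p_i=p$ for all
$i$. With $\theta=\sqrt{p/(1-p)}<1$, Markov's inequality gives the usual
Bhattacharyya bound
\[
\P(X_y\le0)\le\E\theta^{X_y}=\bigl(2\sqrt{p(1-p)}\bigr)^{|A_y|}
\le e^{-\lambda},
\]
because $|A_y|\ge s$. The factors in \eqref{chi} with $i\notin\supp(x)$
equal 1. Each of the others equals
\[
1+\frac{(1-2p)^2}{p(1-p)}=1+4(e^{2\lambda/s}-1)\le e^{8\lambda/s}.
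\]
Thus $\ln\chi\le8\lambda t/s$.
\end{proof}

In the next proof we also push $z$ in a direction that separates $x$
from the convex hull of $Y$. Separation of a point from a polytope by
random directions is studied, in Euclidean space, in \cite{BKK}. We
relate the convex hull to the medians by sampling from a convex
combination, in the manner of Maurey's empirical method \cite{Pisier}.

\begin{proof}[Proof of Theorem \ref{Tmed}]
If $s<6\lambda$, the result follows from Theorem \ref{Tplain}, since
$Y\subseteq\Med(Y)$ and $8\lambda t/s\le48\lambda^2t/s^2$. So let
$s\ge6\lambda$.

Let $w\in[0,1]^d$ be the point of least Euclidean norm in the convex hull
of the indicator vectors of the sets $A_y$. By minimality,
\begin{equation}\label{sep}
\sum_{i\in A_y}w_i\ge\|w\|^2\qquad\text{for every }y\in Y .
\end{equation}
Write $w$ as a convex combination of these vectors, and use its
coefficients as probabilities to choose three independent words of $Y$.
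Each of them differs from $x$ in coordinate $i$ with probability $w_i$.
Their median does so with probability at most $3w_i^2$. Since the median
always has distance at least $s$ from $x$, it follows that
\begin{equation}\label{norm}
\|w\|^2\ge s/3 .
\end{equation}

Put
\[
g=\min\{s/6,\ \lambda^{1/2}(st)^{1/4}\},\qquad
\beta=\frac{\lambda}{2g},\qquad \alpha_i=\frac{g\,w_i}{\|w\|^2}.
\]
As $t\ge s\ge6\lambda$, we have $g\ge\lambda$, and so $\beta\le1/2$. By
\eqref{sep} and \eqref{norm},
\[
0\le\alpha_i\le\frac{3g}s\le\frac12,\qquad
\sum_{i=1}^d\alpha_i^2\le\frac{3g^2}s,\qquad
\sum_{i\in A_y}\alpha_i\ge g .
\]
We take $p=(1-\beta)/2$, which depends only on $\lambda$, $s$ and $t$,
and $p_i=(1-\beta-\alpha_i)/2$.

Now $X_y$ is a sum of $|A_y|$ independent variables with values $\pm1$,
and $\E X_y\ge\beta|A_y|+g$. Hoeffding's inequality \cite{Hoe} yields
\[
\P(X_y\le0)\le\exp\Bigl(-\frac{(\beta|A_y|+g)^2}{2|A_y|}\Bigr)
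\le e^{-2\beta g}=e^{-\lambda},
\]
which is \eqref{fail}.

Finally, $\pi_i-p$ equals $\beta+\alpha_i/2$ for $i\in\supp(x)$, and
$-\alpha_i/2$ otherwise. Since $p(1-p)\ge3/16$, we get from \eqref{chi}
\[
\ln\chi\le\frac{16}3\Bigl(2\beta^2t+\frac12\sum_{i=1}^d\alpha_i^2\Bigr)
\le11\beta^2t+\frac{8g^2}s .
\]
By the choice of $g$,
\[
\frac{g^2}s\le\lambda\sqrt{\frac ts}\qquad\text{and}\qquad
\beta^2t=\frac{\lambda^2t}{4g^2}
\le9\lambda^2\frac t{s^2}+\frac\lambda4\sqrt{\frac ts}.
\]
Hence $\ln\chi\le11\lambda\sqrt{t/s}+99\lambda^2t/s^2$, as required.
\end{proof}

\section{Construction of sets that are hard to find}\label{Sconstr}

The hidden set will consist of $r$ layers and one target word, and in
round $i$ the $i$th layer will shield everything behind it. The layers
use the classes of coordinates from \cite{JL} in the opposite way. A
query is very likely to disagree with the centre of a layer on a clear
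majority in many classes, and the layer contains a word obtained by
complementing some of these classes.

\begin{proof}[Proof of Theorem \ref{Tlow}]
Put
\[
h=\ceil\lambda,\qquad m=\ceil{2^{-11}k},\qquad q=mh\ge2^{-11}\lambda k .
\]
The hypothesis gives $\lambda\le\ln n$. So if $k<2^{11}$ or $n>e^q$, then
$\lambda k=O(\ln n)$, and \eqref{triv} suffices. We may therefore assume
that
\begin{equation}\label{ass}
n\le e^q,\qquad m\le2^{-10}k,\qquad q\le2^{-9}\lambda k .
\end{equation}

\smallskip
1) \emph{The coordinates.} Let $t=\ceil{4q/\Lambda}$ and
$b=\ceil{e^{\Lambda/4}}$, so that $b^t\ge e^q$. Define
\[
a_{r-1}=\bigl\lceil(128(t+3)/h)^2\bigr\rceil,\qquad
a_i=(2^9m)^2a_{i+1}\quad(1\le i\le r-2).
\]
We use disjoint blocks of coordinates $B_1,\dots,B_r$. For $i<r$, the
block $B_i$ consists of $m$ \emph{groups}, each group of $h$
\emph{classes}, and each class of $a_i$ coordinates. The block $B_r$
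consists of $t$ parts with $b$ coordinates each.

Let us check that the blocks fit. Since $q\ge\Lambda$, we have
$t+3\le8q/\Lambda$. Moreover,
\[
\Lambda\le1+\ln D\le1+(2r-1)\ln\kappa\le(2r-1)\kappa .
\]
By \eqref{ass} and $k\le\kappa$, it follows that
\[
a_{r-1}\le(2^{10}m/\Lambda)^2+1\le(\kappa/\Lambda)^2+1
\le4r^2\kappa^2/\Lambda^2 .
\]
Recall that $\lambda\kappa^{2r-1}/\Lambda^2=d$. The first $r-1$ blocks
thus have total size at most
\[
2qa_1\le2^{-8}\lambda\kappa\,(\kappa/2)^{2r-4}\,\frac{4r^2\kappa^2}{\Lambda^2}
=\frac{r^24^{2-r}}{64}\,d\le\frac d{16}.
\]
For the last block we use $\kappa/\Lambda\le D^{1/3}$ and
$e^{\Lambda/4}\le2D^{1/4}$, and obtain
\begin{equation}\label{tb}
tb\le\frac{16q\,e^{\Lambda/4}}{\Lambda}
\le\frac{\lambda k\,e^{\Lambda/4}}{32\Lambda}\le\frac d{16}.
\end{equation}
In particular $d\ge16$, and we can place all the blocks in
$\{1,\dots,d-2\}$.

For $i<r$, let $T_i=B_{i+1}\cup\dots\cup B_{r-1}$. This set is empty for
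$i=r-1$, and otherwise $|T_i|\le2qa_{i+1}$. The definition of the $a_i$
gives $2\sqrt{q|T_i|}\le h\sqrt{a_i}/128$ and $t+2<h\sqrt{a_i}/128$.
Hence
\begin{equation}\label{gap}
\frac{h\sqrt{a_i}}{64}>2\sqrt{q|T_i|}+t+2\qquad(1\le i<r).
\end{equation}

\smallskip
2) \emph{The hidden set.} Starting from $v_0=0$, we choose random centres
$v_1,\dots,v_r$. For $i<r$, the word $v_i$ is obtained from $v_{i-1}$ by
replacing all coordinates in $B_i\cup T_i$ by new independent uniform
bits. The word $v_r$ is obtained from $v_{r-1}$ by placing a single 1 in
each of the $t$ parts of $B_r$, independently and uniformly.

For $i<r$, the layer $H_i$ consists of all words obtained from $v_i$ by
complementing a nonempty set of classes within one group of $B_i$. The
last layer is
\[
H_r=\{v_r+\be_j,\ v_r+\be_j+\be_{d-1} : j\in B_r\}.
\]
The target is $x=v_r+\sigma\be_{d-1}$, where $\sigma$ is a further
independent uniform bit.

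On $B_i$, every word of $H_i$ differs from $v_i$, while $x$ and the words
of the later layers agree with $v_i$. So all these words are distinct,
and their number is always
\[
(r-1)m(2^h-1)+2tb+1\le(r-1)ke^\lambda+\lambda ke^{\lambda/4}
\le rke^\lambda\le n ,
\]
by \eqref{ass} and \eqref{tb}. All of them vanish in coordinate $d$. As
$n\le2^{d-1}$, there is a fixed set $H_0$ of words with a 1 in coordinate
$d$ such that
\[
H=H_0\cup H_1\cup\dots\cup H_r\cup\{x\}
\]
has exactly $n$ elements.

\smallskip
3) \emph{Each layer stops a given query.} For $1\le i\le r$, put
\[
G_i=H_{i+1}\cup\dots\cup H_r\cup\{v_r,\ v_r+\be_{d-1}\}.
\]
We say that $H_i$ \emph{stops} $z$ if $\dist(z,H_i)<\dist(z,G_i)$. We
claim that, for every fixed word $z$,
\begin{equation}\label{stop}
\P(H_i\text{ does not stop }z\mid v_1,\dots,v_{i-1})\le5e^{-q/128}.
\end{equation}
All probabilities in this step are conditional on $v_1,\dots,v_{i-1}$.

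(i) Let $i=r$. If $z$ differs from $v_r$ in some coordinate $j\in B_r$,
then adding $\be_j$ moves both words of $G_r$ closer to $z$, so $H_r$
stops $z$. The probability that there is no such $j$ is at most
$b^{-t}\le e^{-q}$.

(ii) Let $i<r$. For a class in $B_i$, let $X$ be the number of its
coordinates where $z$ and $v_i$ differ, minus the number where they
agree. Complementing the class in $v_i$ reduces the distance to $z$ by
$X$. Call the class \emph{heavy} if $X\ge\sqrt{a_i}/2$. The variable $X$
is a sum of $a_i$ independent uniform signs, so it is symmetric,
$\E X^2=a_i$ and $\E X^4\le3a_i^2$. By the Paley--Zygmund inequality, the
class is heavy with probability at least
$\frac12\cdot(\frac34)^2\cdot\frac13=\frac3{32}$. The $q$ classes are
independent. By Hoeffding's inequality, at least $q/32$ of them are
heavy, except with probability $e^{-q/128}$. In that case some group
contains at least $h/32$ heavy classes, and in particular at least one.
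Complementing them gives a word $u\in H_i$ which is closer to $z$ than
$v_i$ is by at least $h\sqrt{a_i}/64$.

Next, the restriction to $T_i$ of $v_i$, and of each word in $G_i$, is
uniformly distributed. There are at most $2n$ such words. By Hoeffding's
inequality, on $T_i$ they all have distance within $\sqrt{q|T_i|}$ of
$|T_i|/2$ from $z$, except with probability $4ne^{-2q}\le4e^{-q}$.

Suppose that neither exception occurs, and compare $u$ with any
$y\in G_i$. The two words agree on $B_1,\dots,B_{i-1}$. On $B_i$, where
$y$ equals $v_i$, the word $u$ is closer to $z$ by at least
$h\sqrt{a_i}/64$. On $T_i$, where $u$ equals $v_i$, it is farther by at
most $2\sqrt{q|T_i|}$. On the remaining coordinates $u$ vanishes and $y$
has at most $t+2$ ones. Hence $|z+u|<|z+y|$ by \eqref{gap}, and
\eqref{stop} is proved.

\smallskip
4) \emph{The rounds.} Consider a deterministic $r$-round strategy with at
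most $Q$ queries. Besides its true run on $H$, consider a
\emph{simulated} run, in which the queries of round $i$ are answered by
nearest words of $H_0\cup\dots\cup H_i$, with the same rule for ties. (If
the simulated answers are consistent with no set of $n$ words, we end the
run with empty output. Thus it also has at most $Q$ queries.)

In the simulated run, the queries of round $i$ are determined by
$v_1,\dots,v_{i-1}$. By \eqref{stop}, the expected total number of
queries that are not stopped by the layer of their round is at most
$5Qe^{-q/128}$. If a query is stopped by $H_i$, then it has the same
nearest words in $H$ as in $H_0\cup\dots\cup H_i$. By induction on the
rounds, the two runs therefore coincide, except with probability
$5Qe^{-q/128}$.

The output of the simulated run is determined by $v_1,\dots,v_r$, and the
two values of $\sigma$ give different sets $H$. This output is thus
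correct with probability at most $1/2$. Consequently, the strategy finds
$H$ with probability at most
\[
\tfrac12+5Qe^{-q/128}.
\]
By averaging, the same bound holds for randomized strategies, and so
$Q_r(n,d)\ge e^{q/128}/30$. Since also $Q_r(n,d)\ge2$, we conclude that
$\ln Q_r(n,d)=\Omega(q)=\Omega(\lambda k)$.
\end{proof}

\end{document}
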